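\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Fb{\overline{\mathbb F}_q}
\newcommand\cD{{\mathcal D}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\fA{{\mathfrak A}}
\newcommand\fF{{\mathfrak F}}
\newcommand\ee{{\mathbf e}}
\newcommand\ab{{\mathrm{ab}}}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Sur{Sur}
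\DeclareMathOperator\ad{ad}

\begin{document}
\title[Maximal unramified $p$-extensions in characteristic $p$]{Maximal
unramified $p$-extensions\\ in characteristic $p$ and finite Schur-$\sigma$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koch and Venkov showed that for odd $p$ the Galois group of the $p$-class tower
of an imaginary quadratic field is a Schur-$\sigma$ group. We prove a converse
for function fields. Over any fixed finite field of odd characteristic $p$,
every finite Schur-$\sigma$ group is the tower group of an imaginary quadratic
extension of a field with class number prime to $p$. These groups occur in
explicit families of degree $2p$ over $\F_q(t)$, with exactly the frequencies
predicted by Boston, Bush and Hajir. In particular all the $3$-groups of
Bartholdi and Bush occur over $\F_3$. We also determine the distribution of the
tower groups of Artin--Schreier fields with given rational branch points, and
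deduce that the finite $2$-class towers of imaginary quadratic extensions of
$\F_2(t)$ have unbounded length.
\end{abstract}
\maketitle

\section{Class towers of function fields and Schur-$\sigma$ groups}

Let $q$ be a power of a prime $p$, and let $K$ be a function field over $\F_q$
with a distinguished place $\infty$ of degree one. Write $K^{nr,p}$ for the
maximal unramified pro-$p$ extension of $K$ in which $\infty$ splits completely,
and put $G_K=\Gal(K^{nr,p}/K)$. The abelianization of $G_K$ is the $p$-part
$Cl_p(K)$ of the group of divisor classes of degree zero. The derived length of
$G_K$ is the length of the $p$-class tower of $K$. We call a separable quadratic
extension $K/F$ \emph{imaginary} if it is ramified at $\infty$.

Suppose that $p$ is odd, that $K/F$ is imaginary quadratic, and that
$Cl_p(F)=1$. Then, just as for an imaginary quadratic number field, $G=G_K$ is a
\emph{Schur-$\sigma$ group} in the sense of Koch and Venkov~\cite{KV}:
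\begin{itemize}
\item[1.] $G$ has a finite pro-$p$ presentation with as many relations as generators;
\item[2.] $G^\ab$ is finite;
\item[3.] $G$ has an automorphism $\sigma$, with $\sigma^2=1$, which inverts $G^\ab$.
\end{itemize}
Indeed the geometric pro-$p$ fundamental group of $K$ is free~\cite{Sh}, and $G$
is obtained from it by equating each generator with its image under Frobenius.
The automorphism $\sigma$ comes from the inertia group at $\infty$ over $F$, and
$1+\sigma$ factors through $Cl_p(F)$. A finite Schur-$\sigma$ group needs at
most two generators~\cite{KV}.

One would like to know whether these are the only restrictions on a finite tower
group. Bartholdi and Bush~\cite{BB} obtained from $\SL_2(\Z_3)$ finite
Schur-$\sigma$ $3$-groups $G_n$ of derived length $\lfloor\log_2(3n+3)\rfloor$.
They asked whether each $G_n$ comes from an imaginary quadratic number field,
which would make the lengths of the finite towers of such fields unbounded.
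Towers of length $3$ are known~\cite{BM}, but both problems are open.
Ozaki~\cite{Oz} realized every finite $p$-group as a tower group, using number
fields whose degree and unit rank grow with the group. Boston, Bush and
Hajir~\cite{BBH} conjectured that every finite Schur-$\sigma$ group occurs for
imaginary quadratic fields with a specific positive frequency.

For function fields of characteristic different from $p$, the moments of this
conjectural distribution and of its generalizations have been obtained in the
limit $q\to\infty$; see \cite{BW,LWZB,LW}. The methods of Landesman and
Levy~\cite{LL} give moments for fixed $q$, but only when $q$ is large in terms
of the group. As explained in~\cite{El}, they reach finitely many groups over
any one constant field.

Here $q$ is fixed and arbitrary, and $p$ is the characteristic. In
Section~\ref{sec:equi} we prove an equidistribution theorem for Frobenius in
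wildly ramified covers. In Section~\ref{sec:schur} we deduce that the
distribution of Boston, Bush and Hajir holds exactly in certain families of
imaginary quadratic extensions $K/F$ with $[F:\F_q(t)]=p$, and hence that
\emph{conditions 1--3 characterize the finite tower groups over every $\F_q$}.
For example, each $G_n$ is the tower group of
\begin{equation}\label{eq:example}
 K=\F_3(t,y,z),\qquad -y^2=(t^3-t)^3+(t^3-t)^2+1,\qquad z^3+z=f(t)
\end{equation}
for a positive proportion of the polynomials $f\in\F_3[t]$. In
Section~\ref{sec:two} we show that for even $q$ \emph{the finite $2$-class
towers of imaginary quadratic extensions of $\F_q(t)$ itself have unbounded
length}. We do not settle the questions of~\cite{BB} for number fields, and for
odd $p$ our field $F$ varies with $K$.

Throughout, subgroups are closed, homomorphisms are continuous, and $\Phi$
denotes the Frattini subgroup. An element inverted by $\sigma$ is called
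\emph{odd}. For odd $p$, the set $A^-$ of odd elements of a finite $p$-group $A$
is the image of $g\mapsto g^{-1}\sigma(g)$. Consequently an equivariant
surjection $A\to A_1$ maps $A^-$ onto $A_1^-$ with fibres of equal size.

\section{Equidistribution of Frobenius in wildly ramified covers}\label{sec:equi}

Let $k$ be a function field over $\F_q$, and let $S$ be a set of places of
degree one, numbered $v=0,\dots,s$, the first being $\infty$. Let $\Omega$ be
the maximal pro-$p$ extension of $k\Fb$ unramified outside $S$, and put
$\Gamma=\Gal(\Omega/k\Fb)$ and $\cG=\Gal(\Omega/k)$. Fix a place of $\Omega$
above each $v$, with inertia group $I_v\le\Gamma$, and an element $\phi_v$ of
its decomposition group which acts on $\Fb$ as the $q$-th power. Put
$\phi=\phi_0$, so that $\cG=\Gamma\rtimes\langle\phi\rangle$. We write $\phi(g)$
for $\phi g\phi^{-1}$, and likewise for other conjugations.

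There is a free pro-$p$ product decomposition
\begin{equation}\label{eq:free}
 \Gamma=\Pi*I_0*\dots*I_s ,
\end{equation}
where $I_v$ is the full pro-$p$ Galois group of the completion of $k\Fb$ at $v$,
and $\Pi$ is free on any lifts $a_1,\dots,a_\gamma$ of a minimal generating set
of the maximal unramified quotient of $\Gamma$. To see this, let $X$ be the curve
of $k\Fb$. Since $H^2(X,\F_p)=0$, every family of local characters of order $p$
extends to $\Gamma$. The map from the free product to $\Gamma$ is therefore an
isomorphism on $H^1(-,\F_p)$, and $\Gamma$ is free because $X-S$ is affine.

We treat two cases together. In each we define a scalar $\omega\in\F_p^\times$,
an automorphism $\sigma$, and elements $w_1,\dots,w_n\in\Gamma$.
\begin{itemize}
\item[(A)] Here $k=\F_q(t)$, so $\Pi=1$. We put $\omega=1$, $\sigma=1$, $n=s$
and $w_i=\phi\phi_i^{-1}$.
\item[(B)] Here $p$ is odd, $k/\F_q(t)$ is imaginary quadratic, $s=0$, and
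$\omega\ne1$. We let $\sigma$ be an involution in the inertia group at $\infty$
of $\Omega/\F_q(t)$. All such involutions are conjugate under $I_0$, so we may
take $\phi$ to commute with $\sigma$. As $\sigma$ acts by $-1$ on
$H^1(X,\F_p)$, we may take the $a_i$ to be odd. We put $n=\gamma$ and
$w_i=\phi(a_i)$.
\end{itemize}
Define
\[ H_v=\{h\in\Hom(I_v,\F_p): h\circ\phi_v=\omega h,\ h\circ\sigma=h\},
 \qquad H=\bigoplus_v H_v .\]
By Artin--Schreier theory the $\sigma$-invariant characters of $I_v$ form the
space $\bigoplus_{j>0,\,p\nmid j}\Fb t_v^{-j}$, where $t_v$ is a uniformizer of
$\F_q(t)$ below $v$. The subspace $H_v$ is obtained by restricting the
coefficients to an $\F_q$-line, so its dimension is countably infinite. The
\emph{average} of a function on $H$ means the limit of its averages over an
arbitrary increasing sequence of finite subspaces with union $H$.

Now consider the following data:
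\begin{itemize}
\item a finite $p$-group $E$ and elements $x_0,\dots,x_s\in E$ with $x_v^p=1$,
whose normal closure we call $N$;
\item commuting automorphisms $\phi,\sigma$ of $E$, both trivial in case (A),
such that $\sigma^2=1$, $\phi(x_v)=x_v^\omega$ and $\sigma(x_v)=x_v$;
\item a surjection $\bar\rho:\Gamma\to E/N$ which kills every $I_v$ and commutes
with $\phi$ and $\sigma$.
\end{itemize}
A \emph{lift} is a homomorphism $\rho:\Pi\to E$ which reduces to
$\bar\rho|_\Pi$. For $\chi\in H$ we extend a lift to $\rho_\chi:\Gamma\to E$ by
putting $\rho_\chi(\tau)=x_v^{\chi(\tau)}$ for $\tau\in I_v$. In case (A) we
have $N=E$, and there is just one lift.

\begin{theorem}\label{thm:equi}
The $\phi_v$ can be chosen so that the following hold for all such data.
\begin{itemize}
\item[(i)] In case {\rm(A)}, the tuple $(\rho_\chi(w_1),\dots,\rho_\chi(w_s))$
is equidistributed in $E^s$ as $\chi$ ranges over $H$.
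\item[(ii)] In case {\rm(B)}, the number of lifts $\rho$ for which $\rho_\chi$
commutes with $\phi$ and $\sigma$ has average $1$.
\end{itemize}
\end{theorem}

The idea of the proof is that, if $N$ has class $c$, then the $c$-th differences
of $\chi\mapsto\rho_\chi(w_i)$ are multilinear, and are far from degenerate. All
the arithmetic is contained in a linear statement, which we prove first.

Let $M$ be a finite $\F_p[\cG]$-module with vectors $x_v$ such that $I_v$ fixes
$x_v$ and $\phi_vx_v=\omega x_v$. A \emph{marked action} consists of an affine
action $*$ of $\Gamma$ on $M$ with the given linear part, points $m_v\in M$, and
characters $h_v\in\Hom(I_v,\F_p)$, such that
\[ \tau*m_v=m_v+h_v(\tau)x_v\qquad(\tau\in I_v).\]
We identify marked actions which are conjugate under a translation of $M$, so we
may assume $m_0=0$. They form a vector space $\cD(M)$, in which one adds the
cocycles $g\mapsto g*0$, the points and the characters. The \emph{coordinates}
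of a marked action are $(m_1,\dots,m_s)$ in case (A), and
$(a_1*0,\dots,a_\gamma*0)$ in case (B). By~\eqref{eq:free}, the coordinates and
$h=(h_v)$ can be prescribed freely, and they determine the marked action. Let
$\cZ(M)\cong M^n$ be the subspace on which $h=0$. Let $D_h$ be the marked action
with characters $h$ and zero coordinates. Its cocycle $\partial_h$ vanishes on
$\Pi$, and sends $\tau\in I_v$ to $h_v(\tau)x_v$.

Frobenius acts on $\cD(M)$ by the operator $\phi^*$ given by
\begin{equation}\label{eq:frob}
 g*'m=\phi^{-1}\bigl(\phi(g)*\phi m\bigr),\quad
 m_v'=\phi^{-1}\bigl((\phi\phi_v^{-1})*m_v\bigr),\quad
 h_v'=\omega^{-1}h_v\circ\phi_v .
\end{equation}
The new coordinates are $\phi^{-1}(w_i*m_i)$ in case (A), and
$\phi^{-1}(w_i*0)$ in case (B). If we keep the $\phi_v$ but replace $\phi$
in~\eqref{eq:frob} by another element of $\Gamma\phi$, the result changes only
by a translation.

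\begin{lemma}\label{lem:linear}
The $\phi_v$ can be chosen so that $\cZ(M)\subseteq(\phi^*-1)\cD(M)$ whenever
the $x_v$ generate $M$ as a $\Gamma$-module. In case {\rm(B)} any choice will do.
\end{lemma}
\begin{proof}
Fix $v$, and let $U\ge I_v$ be the stabilizer of $x_v$ in $\Gamma$. The
submodule generated by $x_v$ is a quotient of $\F_p[\Gamma/U]$, on which
$\phi_v$ acts by $[gU]\mapsto\omega[\phi_v(g)U]$. Since $\cZ(M)\cong M^n$, it is
enough to treat $M=\F_p[\Gamma/U]$, with $x_v=[U]$ and $x_u=0$ for $u\neq v$,
and to show that $\phi^*-1$ is surjective on the space $\cD'$ of marked actions
with $h_u=0$ for $u\ne v$.

The fixed field of $U\langle\phi_v\rangle$ is the function field of a curve $Y$
over $\F_q$. Our place above $v$ gives a rational point $o\in Y$, unramified
over $k$. Let $S'$ be the set of the remaining points of $Y$ above $S$. By
Shapiro's lemma, an affine action of $\Gamma$ on $M$ amounts to an $\F_p$-torsor
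over $(Y-S'-o)_{\Fb}$. A fixed point of $I_u$, for $u\ne v$, amounts to a
trivialization of this torsor on the punctured formal neighbourhood of every
geometric point above $u$. A point of $M/\F_px_v$ fixed by $I_v$ amounts to the
same at the points above $v$ other than $o$. Remembering $m_v$ only modulo
$\F_px_v$, we thus obtain an exact sequence
\[ 0\to\F_p\delta\to\cD'\to\cH\to0 .\]
Here $\cH$ is the group of $\F_p$-torsors over $(Y-o)_{\Fb}$ trivialized on
$S'$, and $\delta$ is the linear action with $m_v=x_v$ and the other marked
points at $0$. We have $\phi^*\delta=\omega^{-1}\delta$.

Let $\mathfrak a$ be the ideal of $S'$ in the coordinate ring of the affine
curve $Y-o$. The Artin--Schreier sequence for this ideal identifies $\cH$ with
the cokernel of $f\mapsto f^p-f$ on $\mathfrak a\otimes_{\F_q}\Fb$. The operator
$\phi^*$ is induced by $\lambda\mapsto\omega^{-1}\lambda^{1/q}$ on $\Fb$. Since
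$\lambda\mapsto\omega^{-1}\lambda^{1/q}-\lambda$ is surjective, $\phi^*-1$ is
surjective on $\cH$. This finishes the proof if $\omega\ne1$.

If $\omega=1$, we must also put $\delta$ in the image. Let $D\in\cD'$ range over
the marked actions whose class in $\cH$ comes from $\mathfrak a$. For these we
have $(\phi^*-1)D\in\F_p\delta$, and we fail only if all these elements vanish.
Infinitely many characters $h_v$ occur among such $D$, because $\mathfrak a$
contains functions with a pole at $o$ of any large order. Replacing $\phi_v$ by
$\tau^{-1}\phi_v$, with $\tau\in I_v$, adds $h_v(\tau)\delta$ to $\phi^*D$.
Changing another $\phi_u$ has no effect. So the $\tau$ for which we fail lie in
a coset of a subgroup of infinite index in $I_v$, which has Haar measure zero.
There are only countably many $U$, and therefore almost every $\tau$ works for
all of them.
\end{proof}

We return to $E$, and fix a lift $\rho$. Assume $N\ne1$. Let
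$N=N_1>\dots>N_c>N_{c+1}=1$ be its lower central series, and put $Z=N_c$. Since
$N^\ab$ has exponent $p$, so does each $L_i=N_i/N_{i+1}$. The Lie algebra
$L=\bigoplus L_i$ carries actions of $E/N$, $\phi$ and $\sigma$, and is
generated by the $E/N$-translates of the $x_v$. Let
$\epsilon_1,\dots,\epsilon_{c-1}$ be commuting variables of square zero, write
$\epsilon_J=\prod_{j\in J}\epsilon_j$, and put
\[ M=\bigoplus_{J\subseteq\{1,\dots,c-1\}}L_{|J|+1}\,\epsilon_J .\]
Let $\kappa:M\to Z$ be the coefficient of $\epsilon_1\cdots\epsilon_{c-1}$.
Given $\chi_1,\dots,\chi_{c-1}\in H$, we make $M$ a $\Gamma$-module by letting
$\Pi$ act through $\bar\rho$, and $\tau\in I_v$ act as
\begin{equation}\label{eq:action}
 \prod_{j<c}\bigl(1+\chi_j(\tau)\,\epsilon_j\ad x_v\bigr).
\end{equation}
These operators are triangular with respect to $|J|$ and generate a $p$-group,
so the action is well defined. The vector $x_v\in L_1$ is fixed by $I_v$. For
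$w\in\Gamma$ and $\chi_c\in H$ put
\[ T_w(\chi_1,\dots,\chi_c)=\kappa\,\partial_{\chi_c}(w)\in Z .\]
Each $\chi_j$ with $j<c$ enters only together with $\epsilon_j$, so $T_w$ is
multilinear. This is clear when $w$ is a finite word in $\Pi$ and the $I_v$, and
follows in general by continuity. We write $\chi_J=\sum_{j\in J}\chi_j$.

\begin{lemma}\label{lem:cube}
For $\chi_0,\dots,\chi_c\in H$ we have
$\rho_{\chi_0+\dots+\chi_c}(w)=T_w(\chi_1,\dots,\chi_c)\cdot R$, where $R$ is a
fixed function of the elements $\rho_{\chi_0+\chi_J}(w)$ with
$J\subsetneq\{1,\dots,c\}$.
\end{lemma}
\begin{proof}
We work in the direct power of $E$ indexed by the subsets of $\{1,\dots,c-1\}$,
and list these subsets in an order compatible with inclusion. For $g\in E$, let
$g^{(J)}$ have entry $g$ at the sets containing $J$, and $1$ elsewhere. Then
\[ [g^{(J)},h^{(J')}]=[g,h]^{(J\cup J')}.\]
For $i=1,2$, let $\cN_i$ be generated by all $g^{(J)}$ with $g\in N_{|J|+i}$. By
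collection, every element of $\cN_i$ is an ordered product $\prod_Jg_J^{(J)}$
with $g_J\in N_{|J|+i}$. Reading the entries in order, we see that $g_J$ is
determined by the entries at the subsets of $J$. Hence
$g^{(J)}\mapsto g\epsilon_J$ defines an isomorphism $\cN_1/\cN_2\cong M$. The
commutator formula shows that conjugation by $g^{(\emptyset)}$, for $g\in E$,
acts on $M$ through $E/N$, and that conjugation by $x_v^{(\{j\})}$ acts as
$1+\epsilon_j\ad x_v$.

Consider the homomorphisms $r=(\rho_{\chi_0+\chi_J})_J$ and
$r'=(\rho_{\chi_0+\chi_J+\chi_c})_J$. By what we just said, conjugation through
$r$ is our action of $\Gamma$ on $M$. The cocycle $g\mapsto r'(g)r(g)^{-1}$ is
trivial on $\Pi$, and sends $\tau\in I_v$ to
$(x_v^{\chi_c(\tau)})^{(\emptyset)}$. So it takes values in $\cN_1$, and reduces
to $\partial_{\chi_c}$. In the ordered product for $r'(w)r(w)^{-1}$, the last
factor $g_J$ is therefore $T_w(\chi_1,\dots,\chi_c)$, which is central in $N$.
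The other factors are determined by the entries at the proper subsets of
$\{1,\dots,c-1\}$. The entry at the full set now gives the formula.
\end{proof}

The group $Z$ is a $\cG$-module through $\bar\rho$ and $\phi$. Taking its
distinguished vectors to be zero, we get an operator $\phi^*$ on
$\cZ(Z)\cong Z^n$. In case (B), when $\sigma$ acts compatibly on the module, we
define $\sigma^*$ on marked actions by $g*'m=\sigma(\sigma(g)*\sigma m)$ and
$h'=h\circ\sigma$. It commutes with $\phi^*$. In case (A) we put $\sigma^*=1$.

In the next two lemmas, $\psi:\cZ(Z)\to\F_p$ is a non-zero linear form which is
invariant under $\phi^*$ and $\sigma^*$. We put
$T=\psi(\phi^{-1}T_{w_1},\dots,\phi^{-1}T_{w_n})$, a multilinear form on $H^c$.

\begin{lemma}\label{lem:rank}
For every $r$ there are finite subspaces $A_1,\dots,A_c$ of $H$, with
$\dim A_j=r$ for $j<c$, such that $T(\chi_1,\dots,\chi_{c-1},-)$ is non-zero on
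$A_c$ for all non-zero $\chi_1\in A_1,\dots,\chi_{c-1}\in A_{c-1}$.
\end{lemma}
\begin{proof}
Let $\pi:\Gamma\to\Pi$ be the retraction which kills the $I_v$. Each choice of
coordinates in $M^n$, with $h=0$, determines an affine action of $\Gamma$ on
$M$. Call $(\chi_1,\dots,\chi_{c-1})$ \emph{flat} if $w_i$ and $\pi(w_i)$ act in
the same way, for every $i$, in each of these finitely many actions. The zero
tuple is flat. Expanding by~\eqref{eq:action}, we see that flatness is expressed
by an equation
\[ \sum_{J\ne\emptyset}\mu_J\bigl((\chi_j)_{j\in J}\bigr)=0,\]
where the $\mu_J$ are multilinear maps to a finite vector space.

Suppose that $A_1,\dots,A_{j-1}$ have been chosen, where $j<c$. We require
$\mu_J$ to vanish on $\prod_{i\in J}A_i$ for all $J$ with largest element $j$.
This confines $A_j$ to a subspace of finite codimension in $H$, which meets
every $H_v$ in a space of infinite dimension. So we can choose $A_j$ of
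dimension $r$, in such a way that $A_1\oplus\dots\oplus A_j$ maps injectively to
every $H_v$.

Now let $\chi_j\in A_j$ be non-zero for $j<c$. These characters are independent
on each $I_v$, so each $1+\epsilon_j\ad x_v$ is the action of an element of
$\Gamma$. Since $\Pi$ maps onto $E/N$, the $x_v$ generate $M$. Since the tuple
is flat, the action of $\phi$ on $L$ makes $M$ a $\cG$-module with
$\phi_vx_v=\omega x_v$. Indeed, in case (A) every $w_i$ acts trivially, and in
case (B) the element $\phi(a_i)$ acts through
$\bar\rho\phi(a_i)=\phi\bar\rho(a_i)$. The remaining compatibilities, including
those with $\sigma$, follow from~\eqref{eq:action} and the definition of $H$.

Applying $\kappa$ to the coordinates gives a surjection
$\kappa:\cZ(M)\to\cZ(Z)$. It commutes with $\sigma^*$, because $\kappa$ is
$\Pi$-linear and $\sigma$ preserves $\Pi$. It also commutes with $\phi^*$,
because by flatness we may replace $w_i$ by $\pi(w_i)\in\Pi$ in the formula for
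the new coordinates.

Choose $D\in\cZ(M)$ with $\psi\kappa(D)\ne0$. By Lemma~\ref{lem:linear} we have
$D=(\phi^*-1)D'$ for some $D'\in\cD(M)$. In case (B) we apply $(1+\sigma^*)/2$
to both, so we may assume that $D'$ is fixed by $\sigma^*$. Write $D'=D_h+D''$
with $D''\in\cZ(M)$. The characters of $D$ vanish, so $h\in H$. As $\psi\kappa$
kills $(\phi^*-1)D''$, we get
\[ 0\ne\psi\kappa(D)=\psi\kappa\bigl((\phi^*-1)D_h\bigr)
   =T(\chi_1,\dots,\chi_{c-1},h).\]
We let $A_c$ be spanned by one such $h$ for each of the finitely many tuples.
\end{proof}

Put $\ee(a)=\exp(2\pi ia/p)$. Fix $g_1,\dots,g_n\in E$, and let
$d(\chi)=(\rho_\chi(w_i)g_i^{-1})_i\in E^n$. Define
$\Psi(\chi)=\ee\bigl(\psi(\phi^{-1}d(\chi))\bigr)$ if $d(\chi)\in Z^n$, and
$\Psi(\chi)=0$ otherwise.

\begin{lemma}\label{lem:cancel}
The function $\Psi$ has average $0$.
\end{lemma}
\begin{proof}
Take the $A_j$ from Lemma~\ref{lem:rank}, and let $H'$ be any finite subspace
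containing them. The average of $\Psi$ over $H'$ is the average of
$\Psi(\chi_0+\dots+\chi_c)$ over $\chi_0\in H'$ and $\chi_j\in A_j$. Fix
$\chi_0$, and separate the possible values of the elements
$\rho_{\chi_0+\chi_J}(w_i)$ with $J\subsetneq\{1,\dots,c\}$. By
Lemma~\ref{lem:cube}, this writes $\Psi(\chi_0+\dots+\chi_c)$ as a sum of at
most $|E|^{n2^c}$ functions of the form
\[ \ee\bigl(T(\chi_1,\dots,\chi_c)\bigr)\,b_1\cdots b_c ,\]
where $|b_j|\le1$ and $b_j$ does not depend on $\chi_j$. Apply the
Cauchy--Schwarz inequality once in each variable. As $T$ is multilinear, the
$2^c$-th power of the absolute value of the average of such a function is at
most the average of $\ee(T)$. The latter is the probability that
$T(\chi_1,\dots,\chi_{c-1},-)$ vanishes on $A_c$, which is at most
$(c-1)p^{-r}$. Since $r$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
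Choose the $\phi_v$ as in Lemma~\ref{lem:linear}. Both statements are trivial if
$N=1$, so by induction we may assume them for $E/Z$.

(i) Fix $(g_i)\in E^s$. The indicator function of the condition $d(\chi)=1$ is
$|Z|^{-s}$ times the sum of the functions $\Psi$ over all linear forms $\psi$ on
$Z^s$. In this case $\phi^*=1$ on $\cZ(Z)$, so by Lemma~\ref{lem:cancel} only
$\psi=0$ contributes to the average. It contributes
$|Z|^{-s}|E/Z|^{-s}=|E|^{-s}$.

(ii) Note that $\rho_\chi$ commutes with $\sigma$ exactly when the $\rho(a_i)$
are odd. Fix such a lift $\rho'$ to $E/Z$, and choose such a lift $\rho$ to $E$
above it. We may identify $\cZ(Z)$ with the space of cocycles $\Gamma\to Z$
vanishing on $I_0$. Let $\cZ^+$ be the subspace fixed by $\sigma^*$. The other
choices of $\rho$ give the homomorphisms $\partial\cdot\rho_\chi$ with
$\partial\in\cZ^+$.

Take $g_i=\phi\rho(a_i)$. Then $\rho'_\chi$ commutes with $\phi$ if and only if
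$d(\chi)\in Z^n$. In that event $\phi^{-1}\rho_\chi\phi=\partial_0\cdot\rho_\chi$,
where $\partial_0\in\cZ^+$ has coordinates $\phi^{-1}d(\chi)$. The homomorphism
$\partial\cdot\rho_\chi$ then commutes with $\phi$ if and only if
$(1-\phi^*)\partial=\partial_0$. The kernel and cokernel of $1-\phi^*$ on
$\cZ^+$ have the same order. The number of solutions is therefore
$\sum_\psi\ee(\psi(\partial_0))$, summed over the linear forms on $\cZ(Z)$
invariant under $\phi^*$ and $\sigma^*$. By Lemma~\ref{lem:cancel}, the terms
with $\psi\neq0$ have average zero. The term $\psi=0$, summed over $\rho'$, is
the corresponding count for $E/Z$.
\end{proof}

\begin{remark}
The idea of summing over a cube of characters to make a deep obstruction
multilinear is taken from Smith's work on $2^\infty$-class groups~\cite{Sm}.
There the cubes come from a large number of ramified primes, which forces the
tower to be infinite. Wild ramification provides cubes of every dimension at a
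single place. The groups $\cN_i$ are variants of the cube groups of Host and
Kra~\cite{HK}. For these, and for the Cauchy--Schwarz argument, see
\cite[Appendices B and E]{GT} and~\cite{GW}.
\end{remark}

\section{Families of fields realizing all finite Schur-$\sigma$ groups}\label{sec:schur}

In this section $p$ is odd. Let $g\in\F_q[t]$ be squarefree of odd degree, put
$k=\F_q(t,\sqrt g)$, and let $J$ be the Jacobian of $k$. We say that $g$ is
\emph{admissible of rank $d$} if Frobenius has no eigenvalue in $\F_p$ other
than $-1$ on $J[p](\Fb)$, and its $(-1)$-eigenspace has dimension $d$. Fix a
generator $u$ of $\F_q^\times$. For $f\in\F_q[t]$ put
\[ F_f=\F_q(t,z),\qquad K_f=k(z),\qquad\text{where } z^p-uz=f(t).\]
Densities and averages refer to the polynomials of degree at most $m$, as
$m\to\infty$. We ignore the set of density zero on which $F_f/\F_q(t)$ is
unramified at $\infty$. For all other $f$ the extension $K_f/F_f$ is imaginary
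quadratic, and we write $G_f$ for $G_{K_f}$, with its action of $\sigma$.

Let $\fF$ be the free pro-$p$ group on $d$ odd generators. The random
$d$-generated group of Boston, Bush and Hajir~\cite{BBH} is
\[ \mathbf G_d=\fF\big/\langle\!\langle
   r_1^{-1}\sigma(r_1),\dots,r_d^{-1}\sigma(r_d)\rangle\!\rangle ,\]
where the $r_i$ are independent Haar random elements of $\Phi(\fF)$. We write
$P_j$ for the lower $p$-central series. A subscript $\sigma$ indicates maps
commuting with $\sigma$, and isomorphisms in the next theorem are understood to
commute with $\sigma$.

\begin{theorem}\label{thm:schur}
Let $g$ be admissible of rank $d$.
\begin{itemize}
\item[(i)] For every finite $p$-group $B$ with an action of $\sigma$ inverting
$B^\ab$, the average of $|\Sur_\sigma(G_f,B)|$ is $|\Sur(\F_p^d,B/\Phi(B))|$.
\item[(ii)] For every $j$, the distribution of $G_f/P_j(G_f)$ converges to that
of $\mathbf G_d/P_j(\mathbf G_d)$.
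\item[(iii)] If $G$ is a finite Schur-$\sigma$ group of generator rank $d$, then
the set of $f$ with $G_f\cong G$ has density
\[ \frac{|\GL_d(\F_p)|^2}{p^{d^2}\,|\Aut_\sigma(G)|}>0 .\]
\end{itemize}
\end{theorem}

We first describe $G_f$ in the notation of case (B), writing $I$ and $x$ for
$I_0$ and $x_0$. Choose $\beta\in\Fb$ with $\beta^{p-1}=u$. Then
$\omega=\beta^{q-1}$ is the norm of $u$, and so generates $\F_p^\times$. The
element $\phi$ permutes the roots $z+\F_p\beta$ by an affine map with multiplier
$\omega\ne1$, and we take $z$ to be its fixed root. The involution $\sigma$
permutes the roots by a translation, so it fixes them. The formula
$\tau(z)=z+\chi_f(\tau)\beta$ defines a character of $\Gamma$, with
Artin--Schreier class $f/\beta^p$. It is invariant under $\sigma$, and therefore
kills the $a_i$. The map $f\mapsto\chi_f|_I$ is an $\F_p$-linear surjection
$\F_q[t]\to H$. Averages over $f$ are thus averages over $H$.

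Let $V=\langle x\rangle$ be cyclic of order $p$. The character $\chi_f|_I$ gives
a surjection of $\Gamma$ onto
\[ \Pi*V=\Delta\rtimes V ,\]
where $\Delta$ is generated by the $p\gamma$ odd elements $x^ja_ix^{-j}$. The
group $\Delta$ is the Galois group of the maximal unramified pro-$p$ extension
of $K_f\Fb$, and $G_f$ is its largest quotient on which $\phi$ acts trivially.
In particular $\sigma$ inverts $Cl_p(K_f)$, and so $Cl_p(F_f)=1$. The quotient
$\bar\Pi=\Delta/[\Delta,V]$ is the maximal unramified quotient of $\Gamma$, and
$\bar\Pi/\Phi(\bar\Pi)\cong J[p](\Fb)$ compatibly with Frobenius.

Now let $B$ be as in the theorem, and put $\bar B=B/\Phi(B)$ and $e=(p-1)/2$.
Write $B^V$ for the group of functions $b:\F_p\to B$, with the actions
\[ (xb)(j)=b(j-1),\qquad(\phi b)(j)=b(j/\omega),\qquad(\sigma b)(j)=\sigma(b(j)).\]
To a homomorphism $\alpha:\Delta\to B$ we attach $\tilde\alpha:\Delta\to B^V$,
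given by $\tilde\alpha(w)(j)=\alpha(x^{-j}wx^j)$. This identifies
$\Hom_\sigma(G_f,B)$ with the set of homomorphisms $\Delta\to B^V$ commuting
with $x$, $\phi$ and $\sigma$. Let $\cM\le B^V$ be the preimage of
$(x-1)^e(B^\ab)^V$. It is stable under all three. The purpose of admissibility
is to leave only one possibility for the image of $\tilde\alpha$.

\begin{lemma}\label{lem:image}
A map $\alpha\in\Hom_\sigma(G_f,B)$ is surjective if and only if
$\tilde\alpha(\Delta)=\cM$. Moreover $[\cM,\cM]=[B,B]^V$.
\end{lemma}
\begin{proof}
The non-zero $V$-submodules of $\F_p^V$ are the spaces
$W_j=(x-1)^{p-1-j}\F_p^V$ of polynomial functions of degree at most $j$, for
$0\le j\le p-1$. On $W_j/W_{j-1}$ the element $\phi$ acts by $\omega^{-j}$. The
image of $\cM$ in $\bar B^V$ is $W_e\otimes\bar B$. This contains the constants,
which proves the ``if'' part.

Let $\cM'\le B^V$ be any subgroup with image $W_e\otimes\bar B$. By polynomial
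interpolation and the Frattini argument, $\cM'$ maps onto $B^{e+1}$ under
evaluation at any $e+1$ points. Given a point $j$, divide the other $2e$ points
into two sets of size $e$. Take two elements of $\cM'$ with prescribed values at
$j$, one trivial on the first set and one on the second. Their commutator is
supported at $j$. Hence $[\cM',\cM']=[B,B]^V$. In particular this holds for $\cM$.

Suppose now that $\alpha$ is surjective, and put $\cM'=\tilde\alpha(\Delta)$. A
non-zero character of $\bar B$ maps $\cM'$ onto some $W_j$. Then $W_j/W_{j-1}$
is a quotient of $\bar\Pi$, so $\omega^{-j}=-1$ and $j=e$. Thus the image of
$\cM'$ in $\bar B^V$ lies in $W_e\otimes\bar B$, and maps onto
$(W_e/W_{e-1})\otimes\bar B$. By Nakayama's lemma it equals $W_e\otimes\bar B$.
It follows that $\cM'\supseteq[B,B]^V$.

It remains to find the image $\cM''$ of $\cM'$ in $(B^\ab)^V$. Summing the
values of a function gives a homomorphism $\Delta\to B^\ab$ invariant under $x$
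and $\phi$. It is trivial, because $1$ is not an eigenvalue of $\phi$ on
$\bar\Pi/\Phi(\bar\Pi)$. So $\cM''$ lies in the kernel $\cK=(x-1)(B^\ab)^V$ of
the sum. As an abelian group $\cK$ is a direct summand of $(B^\ab)^V$, so the
previous paragraph gives
\[ \cM''+p\cK=(x-1)^{e-1}\cK+p\cK .\]
Since $1+x+\dots+x^{p-1}$ kills $\cK$, we have
$p\cK=(x-1)^{p-1}\cK\subseteq(x-1)^e\cK$. By Nakayama's lemma again,
$\cM''=(x-1)^{e-1}\cK$, and $\cM'=\cM$.
\end{proof}

\begin{lemma}\label{lem:coinv}
Let $Q=\cM/[\cM,V]$. The number of surjections $\bar\Pi\to Q$ commuting with
$\phi$ and $\sigma$ is $|\Sur(\F_p^d,\bar B)|$.
\end{lemma}
\begin{proof}
From the previous proof,
\[ Q^\ab=(x-1)^{e-1}\cK/(x-1)^e\cK\cong(W_e/W_{e-1})\otimes\bar B .\]
So $Q^\ab\cong\bar B$, and both $\phi$ and $\sigma$ invert it. The normal
subgroup $[\cM,V]$ of $\cM$ has image $W_{e-1}\otimes\bar B$, so it maps onto
$B$ under each evaluation. Taking commutators with elements of $[B,B]^V$
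supported at one point, we see that it contains $[B,[B,B]]^V$. Hence $Q$ has
class at most $2$, and $\sigma$ fixes $\Phi(Q)=[Q,Q]$ pointwise.

Each element of $Q^\ab$ therefore has exactly one odd lift to $Q$. As $\bar\Pi$
is free on odd generators, reduction is a bijection
$\Hom_\sigma(\bar\Pi,Q)\to\Hom(\bar\Pi,Q^\ab)$. It respects surjectivity and the
action of $\phi$. Finally, the largest elementary abelian quotient of $\bar\Pi$
inverted by $\phi$ is $\F_p^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
(i) Put $E=\cM\rtimes V$, so that $E/N=Q$. By Lemma~\ref{lem:image}, the
elements of $\Sur_\sigma(G_f,B)$ correspond to the surjections $\Gamma\to E$
which commute with $\phi$ and $\sigma$ and send $\tau\in I$ to
$x^{\chi_f(\tau)}$. (Such a map sends the odd elements $a_i$ into $\cM$.) Since
$N\le\langle x\rangle\Phi(E)$, a homomorphism whose image contains $x$ is onto
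$E$ as soon as it is onto $Q$. By Theorem~\ref{thm:equi}(ii), each of the maps
$\bar\rho$ counted in Lemma~\ref{lem:coinv} contributes $1$ to the average.

(ii) There are $|\Sur(\F_p^d,\bar B)|\cdot|\Phi(B)^-|^d$ equivariant surjections
$\fF\to B$. Each kills the relators of $\mathbf G_d$ with probability
$|\Phi(B)^-|^{-d}$. So $\mathbf G_d$ has the moments found in (i). The quotients
by $P_j$ of all the groups $G_f$ and $\mathbf G_d$ lie in one finite set of
isomorphism classes, because the number of generators is bounded. On this set,
listed by order, the matrix $|\Sur_\sigma(B',B)|$ is triangular with non-zero
diagonal. Convergence of the moments therefore implies convergence of the
distributions.

(iii) If $P_j(G)=1$, then a pro-$p$ group is isomorphic to $G$ if and only if
its quotient by $P_{j+1}$ is. By (ii), the density is the probability that
$\mathbf G_d\cong G$. Let $R$ be the kernel of an equivariant surjection
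$\fF\to G$. The space $R/R^p[R,\fF]=H_2(G,\F_p)$ has dimension $d$. It maps onto
$G^\ab[p]$, which also has dimension $d$, so it is inverted by $\sigma$. Given
that the relators lie in $R$, their images in this space are therefore uniform
and independent, and they generate $R$ normally with probability
$|\GL_d(\F_p)|/p^{d^2}$. The expected number of equivariant surjections
$\mathbf G_d\to G$ is $|\GL_d(\F_p)|$. So the expected number of isomorphisms is
$|\GL_d(\F_p)|^2/p^{d^2}$, and we divide by $|\Aut_\sigma(G)|$.
\end{proof}

To apply the theorem to all finite Schur-$\sigma$ groups we need admissible
polynomials of rank at most $2$. For rank $0$ we take $g=t$.

\begin{lemma}\label{lem:seed}
Let $a\in\F_q$ have non-zero trace to $\F_p$, and put $P(\xi)=\xi^p+\xi^2+a$.
Then $uP(t)$ is admissible of rank $1$, and $uP(t^p-t)$ is admissible of rank $2$.
\end{lemma}
\begin{proof}
Both polynomials are squarefree of odd degree. Twisting by the non-square $u$
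changes the sign of Frobenius. So we consider the curve $X_1:y^2=P(\xi)$ and its
cover $X_2$ given by $\xi=t^p-t$. We must show that Frobenius is unipotent on
the $p$-torsion of their Jacobians, with fixed spaces of dimension $1$ and $2$.
This $p$-torsion is the $\F_p$-space of regular differentials fixed by the
Cartier operator $C$; see~\cite{Se}.

Put $\eta=d\xi/y$ and $\alpha=a^{1/p}$. From
$P^e=\sum_j\binom ej\xi^{2j}(\xi+\alpha)^{p(e-j)}$ we get, for $0\le i\le p-1$,
\[ C(\xi^i\eta)=\begin{cases}
 \binom e{i/2}(\xi+\alpha)^{i/2}\eta&\text{if $i$ is even,}\\
 0&\text{if $i$ is odd.}\end{cases}\]
The regular differentials on $X_1$ are spanned by the $\xi^i\eta$ with $i<e$.
Since $C$ lowers every positive degree, its fixed space is $\F_p\eta$. This
settles $X_1$.

Let $W$ be the corresponding space for $X_2$. The translation $t\mapsto t+1$
acts on it. An invariant element descends to a logarithmic differential on $X_1$
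with no pole outside $\infty$, and this is regular by the residue theorem. So
the invariants are $\F_p\eta$, and $W$ is a single Jordan block for the
translation. Frobenius commutes with the translation and fixes $\eta$, so it is
unipotent. Writing $t=t^p-\xi$, we find
\[ C(t\eta)=t\eta,\qquad C(t^2\eta)=\bigl(t^2-\tfrac12(\xi+\alpha)\bigr)\eta .\]
The differentials $t^i\eta$ are regular on $X_2$ for $i\le(p^2-3)/2$, and in
particular for $i\le p$. Hence the unique submodule of $W$ of dimension $3$ is
spanned by
\[ \eta,\qquad t\eta,\qquad \bigl(t^2-\tfrac12\xi+b^p\bigr)\eta,
 \qquad\text{where }b^p-b=-\tfrac12\alpha .\]
Frobenius fixes the first two. It moves the third, since $b\notin\F_q$ by the
choice of $a$. Its fixed space is a submodule, and so has dimension $2$.
\end{proof}

\begin{corollary}
Let $q$ be any power of an odd prime $p$. A finite $p$-group is a Schur-$\sigma$
group if and only if it is isomorphic to $G_K$ for an imaginary quadratic
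extension $K/F$ of function fields over $\F_q$ with $Cl_p(F)=1$. One may always
take $[F:\F_q(t)]=p$. In particular, each group $G_n$ of~\cite{BB} occurs with
positive density among the fields~\eqref{eq:example}, and the finite $3$-class
towers of these fields have unbounded length.
\end{corollary}
\begin{proof}
The ``if'' part was explained in Section~1. The converse follows from
Theorem~\ref{thm:schur}(iii) and Lemma~\ref{lem:seed}, since a finite
Schur-$\sigma$ group has $d\le2$. The fields~\eqref{eq:example} are the case
$q=3$, $u=-1$, $a=1$, $d=2$.
\end{proof}

\section{Quadratic fields with finite $2$-class towers of unbounded length}\label{sec:two}

Let $p$ be any prime, and let $S$ consist of $\infty$ and $s$ further places of
degree one of $\F_q(t)$. We now put $K_f=\F_q(t,z)$ with $z^p-z=f$, where
$f\in\F_q(t)$ has no poles outside $S$. Densities refer to the functions with
poles of order at most $m$, as $m\to\infty$. We ignore the set of density zero
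on which some place of $S$ is unramified. For $p=2$ the $K_f$ are thus the
imaginary quadratic extensions of $\F_q(t)$ ramified exactly at $S$.

Let $\fA$ be the free pro-$p$ product of cyclic groups
$\langle x_0\rangle,\dots,\langle x_s\rangle$ of order $p$. For
$y=(y_1,\dots,y_s)\in\fA^s$ put
\[ \Lambda(y)=\fA\big/\langle\!\langle[x_1,y_1],\dots,[x_s,y_s]\rangle\!\rangle .\]

\begin{theorem}\label{thm:two}
With this notation:
\begin{itemize}
\item[(i)] We have $\Gal(K_f^{nr,p}/\F_q(t))\cong\Lambda(y_f)$ for tuples $y_f$
which are equidistributed in $\fA^s$ with respect to Haar measure.
\item[(ii)] Let $q$ be even and $S=\{\infty,0,1\}$. For every $\ell$ there is a
set of $f$ of positive density for which the $2$-class tower of $K_f$ is finite,
of length at least $\ell$.
\end{itemize}
\end{theorem}

For (ii) we shall find a $2$-adic analytic group among the $\Lambda(y)$, and
show that almost all of its neighbours are finite. In the next three lemmas
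$p=s=2$. We use the standard facts on powerful and uniform groups
from~\cite{DDMS}. A prime denotes the commutator subgroup, so $\Lambda(y)'$ has
index $8$ in $\Lambda(y)$. Put
\[ u_0=(x_1x_2)^2,\qquad u_1=(x_2x_0)^2,\qquad u_2=(x_0x_1)^2 .\]

\begin{lemma}\label{lem:powerful}
For all $y$ in an open neighbourhood $\mathcal U$ of $(u_1,u_2)$, the group
$\Lambda(y)'$ is powerful and has at most $3$ generators.
\end{lemma}
\begin{proof}
In $\Lambda(u_1,u_2)$, each generator fixes or inverts each of $u_1$ and $u_2$.
So these two elements are central in the commutator subgroup. Modulo them $x_0$
is central, and the commutator subgroup is generated by $u_0$. Hence
$\Lambda(u_1,u_2)'$ is abelian, with at most $3$ generators. For nearby $y$ the
same is true of the finite group $P/\Phi(P^4P')$, where $P=\Lambda(y)'$. By the
Frattini argument $P^4P'=P^4$, and $P$ has at most $3$ generators.
\end{proof}

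Let $\mathbb H$ be the algebra of Hamilton quaternions over $\Q_2$, with its
usual basis $1,\mathbf i,\mathbf j,\mathbf k$.

\begin{lemma}\label{lem:quaternion}
For some $y\in\mathcal U$, the group $\Lambda(y)$ maps onto an open subgroup of
$\mathbb H^\times/\Q_2^\times$.
\end{lemma}
\begin{proof}
Let $\delta$ be a large power of $2$, and let
$\mathfrak l=\Z_2\mathbf i+\Z_2\mathbf j+\Z_2\mathbf k$. The uniform group
$U=\exp(2\delta\mathfrak l)$ is open in $\mathbb H^\times/\Q_2^\times$. It is
normalized by the three involutions
\[ X_0=\mathbf i+\delta\mathbf j,\qquad X_1=\mathbf j+\delta\mathbf k,\qquad
   X_2=\mathbf k+\delta\mathbf i .\]
A direct calculation gives
\[ -(X_2X_0)^2=1+\delta^4+2\delta(\mathbf j-\delta\mathbf i+\delta^2\mathbf k).\]
Modulo scalars this is $\exp(2\delta\xi_1)$, with
$\xi_1\equiv X_1\pmod{\delta\mathfrak l}$. By cyclic symmetry, substituting the
$X_v$ for the $x_v$ sends each $u_i$ to $\exp(2\delta\xi_i)$, with
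$\xi_i\equiv X_i\pmod{\delta\mathfrak l}$. These three elements generate $U$. So
the $X_v$ generate a pro-$2$ group, and we get a homomorphism from $\fA$ which
maps $\fA'$ onto $U$.

The element $\exp(2\delta X_i)$ commutes with $X_i$, and differs from the image
of $u_i$ by a $\delta$-th power in $U$. It is therefore the image of some
$y_i=u_ig_i^\delta$ with $g_i\in\fA'$. Our homomorphism factors through
$\Lambda(y_1,y_2)$, and $(y_1,y_2)\in\mathcal U$ if $\delta$ is large enough.
\end{proof}

\begin{lemma}\label{lem:null}
For almost all $y\in\fA^2$, the group $\Lambda(y)$ does not map onto an open
subgroup of $\Aut(\mathfrak g)$ for any simple Lie algebra $\mathfrak g$ of
dimension $3$ over $\Q_2$.
\end{lemma}
\begin{proof}
There are two such algebras, and countably many compact open subgroups $O$ of
their automorphism groups. Each $O$ has finitely many conjugacy classes of
elements of finite order. So we may fix $O$, and the conjugacy classes of the
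images $X_v$ of the $x_v$.

Let $Q$ be a finite quotient of $O$, and let $C_v$ be the class of $X_v$ in $Q$.
There are at most $|C_0||C_1||C_2|$ surjections $\fA\to Q$ sending each $x_v$
into $C_v$. Each factors through $\Lambda(y)$ with probability
$1/(|C_1||C_2|)$. If one does, then so do its $|Q:Z(Q)|$ conjugates. The
probability that there is one is thus at most
\[ \frac{|C_0|}{|Q:Z(Q)|}=\frac1{|C_Q(X_0):Z(Q)|}.\]
The group $O$ has trivial centre. The centralizer of $X_0$ in $O$ is infinite,
because an automorphism of $\mathfrak g$ of order at most $2$ fixes a non-zero
vector. So the bound tends to $0$ as $Q$ grows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(i) We are in case (A). The restrictions of the Artin--Schreier character of $f$
to the $I_v$ define an element $\chi_f\in H$. The map $f\mapsto\chi_f$ is
linear, and it is surjective by partial fractions. Let $\theta:\Gamma\to\fA$
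send $\tau\in I_v$ to $x_v^{\chi_f(\tau)}$. The maximal subextension of $\Omega$
unramified over $K_f$ has group $\fA\rtimes\langle\phi\rangle$ over $\F_q(t)$.
Here $\phi$ fixes $x_0$, and conjugates $x_i$ by $\theta(w_i)$ for $i\geq1$.

Write $\phi(z)=z+b$ with $b\in\F_p$. The decomposition group at $\infty$ over
$K_f$ is generated by $x_0^{-b}\phi$. Killing it gives $\Lambda(y_f)$, where
$y_f=(x_0^{-b}\theta(w_i))_i$. Adding a constant to $f$ adds its trace to $b$
and leaves $\chi_f$ unchanged, so $b$ and $\chi_f$ are independent. Now apply
Theorem~\ref{thm:equi}(i) to the finite quotients of $\fA$.

(ii) Let $y^*$ be given by Lemma~\ref{lem:quaternion}. By
Lemma~\ref{lem:powerful}, $\Lambda(y)$ is analytic of dimension at most $3$ for
all $y\in\mathcal U$. So the Lie algebra of $\Lambda(y^*)$ is simple. It follows
that $\Lambda(y^*)'$ has finite abelianization, and that $\Lambda(y^*)$ has a
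finite quotient of derived length greater than $\ell$. Both properties can be
detected in a finite quotient of $\fA$, so they hold for all $y$ in a
neighbourhood of $y^*$ inside $\mathcal U$.

For such $y$ the powerful group $\Lambda(y)'$ has finite abelianization, so its
Lie algebra $\mathfrak g$ is perfect. Thus $\mathfrak g$ is either zero or
simple of dimension $3$. In the second case the adjoint representation maps
$\Lambda(y)$ onto an open subgroup of $\Aut(\mathfrak g)$. By
Lemma~\ref{lem:null}, we can therefore choose $y$ so that $\Lambda(y)$ is
finite, of derived length greater than $\ell$.

The kernel $R$ of $\fA\to\Lambda(y)$ is now open, and so is $\Phi(R)$. Every
pair congruent to $y$ modulo $\Phi(R)$ defines the same group. By (i), the pair
$y_f$ lies in this congruence class for a set of $f$ of positive density. For
these $f$ the group $G_{K_f}$ has index $2$ in $\Lambda(y)$, and so is finite of
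derived length at least $\ell$.
\end{proof}

\begin{remark}
The groups $\Lambda(y)$ are wild analogues of the random groups which Boston and
Ellenberg~\cite{BE} proposed as a model for tamely ramified extensions.
Obtaining large derived length by approximating an analytic group of dimension
$3$ is the idea of~\cite{BB}. For Schur-$\sigma$ groups with $p=3$, a similar
alternative between finite groups and a null set of analytic groups is
in~\cite{AP}.
\end{remark}

Our proofs depend on having infinitely many characters of order $p$ ramified at
one place. There are only finitely many over a number field. Nor can a quadratic
character be varied in this way in odd characteristic, which is why we varied
$F$ in Section~\ref{sec:schur}. Between our results and the question
of~\cite{BB} lies the following.

\begin{question}
Let $p$ be odd. Is every finite Schur-$\sigma$ $p$-group the tower group of an
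imaginary quadratic extension of $\F_p(t)$ itself?
\end{question}

\end{document}
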